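\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\fS{\mathfrak S}
\newcommand\cA{\mathcal A}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\piT{\boldsymbol{\pi}_{T;n}}
\newcommand\gs{\sigma}
\newcommand\gl{\lambda}

\title[Limit laws for patterns by moments]
{A moment proof of the limit laws for patterns in random permutations
avoiding several patterns of length 3}
\author{Claude}
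\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson found the limit distribution of the number of occurrences of a fixed
pattern in a uniformly random permutation that avoids two or more patterns
of length 3. His proof of the normal limits rests on a renewal theory for
asymmetric $U$-statistics. We give a short proof from first principles. One
generating function and a count of pairings yield the limits of all mixed
moments, in all the normal cases at once.
\end{abstract}

\maketitle

\section{Introduction}

Write $\fS_n$ for the set of permutations of $[n]:=\{1,\dots,n\}$. For
permutations $\gs$ and $\pi$, let $n_\gs(\pi)$ count the \emph{occurrences}
of $\gs$ in $\pi$, that is, the subsequences of $\pi$ whose entries are in
the same relative order as those of $\gs$. Given a set $T$ of permutations,
$\fS_n(T)$ consists of the $\pi\in\fS_n$ that \emph{avoid} $T$, meaning that
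$n_\tau(\pi)=0$ for all $\tau\in T$. We denote a uniformly random element of
$\fS_n(T)$ by $\piT$.

For $T\subseteq\fS_3$, the sets $\fS_n(T)$ were described by Simion and
Schmidt \cite{SS}, and the limit distribution of $n_\gs(\piT)$ as
$n\to\infty$ was found by Janson. The case $|T|=1$, which leads to Brownian
excursions, is treated in \cite{J132,J321} and is not considered here. The
case $|T|\ge2$ is the subject of \cite{J}. Up to symmetry there are then
eight non-trivial sets $T$. Four give normal limits, and four give
polynomials in uniformly distributed variables.

The difficulty lies in the normal cases. In \cite{J}, the count is compared
with a $U$-statistic; in three of the cases this is stopped at a renewal
time, and in one it is also conditioned. The limit theorems needed are
imported from \cite{JU}. There a functional limit theorem is derived from
Donsker's theorem and martingale maximal inequalities, and further arguments
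handle the stopping, the conditioning and the convergence of moments. The
same machinery has since been applied to forest permutations \cite{JF} and,
by Dubach \cite{Dubach}, to Mallows permutations.

In this paper we prove the limit theorems of \cite{J} for all eight sets,
with joint convergence, convergence of all moments, explicit variances and
the criteria for these to be positive. We work directly with the uniform
distribution, so nothing is stopped or conditioned. The pattern count is a
linear combination of sums over subwords of a random word. A product of such
sums is again a linear combination of them, so every moment is obtained from
a single formula for the mean. In that formula each centred factor cancels a
pole, and consequently only pairings survive in the limit. This argument,
given in Section~\ref{Sword}, uses only the expansion of a function at a
pole and the method of moments.

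Sections \ref{SD} and \ref{SB} deduce the normal limits
\cite[Theorems 4.2, 5.3, 6.2 and 8.2]{J}. (Numbers refer to the arXiv
version of April 2018; one centring constant there needs a correction, see
Remark~\ref{Rcorr}.) Sections \ref{SE} and \ref{S3} treat the other limits
\cite[Theorems 7.2, 9.2, 10.2 and 11.2]{J}. Those were elementary already,
and our proofs of them are essentially Janson's. We also include short
proofs of the descriptions of $\fS_n(T)$ from \cite{SS}.

\begin{remark}
The ingredients have earlier sources. The encodings by words are those of
\cite{J}; see also \cite{JF,Dubach}. The closest model for our calculation
is the work of Flajolet, Szpankowski and Vall\'ee \cite{FSV}, who proved
asymptotic normality of subsequence counts in a string of independent
letters by centring and reducing the moments to pairings. The pole analysis
is that of supercritical sequences \cite[Section V.2]{FS}. The product rule
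\eqref{prod} is the quasi-shuffle identity \cite{Hoffman}, used for iterated
sums of random walks in, for example, \cite{LS}. Centring by subtracting a
multiple of the length is standard in renewal theory \cite{Gut}, and the
polynomials \eqref{psi} appear in \cite{JU}. Our contribution is to combine
these into a proof for words of fixed total size. We do not recover the
general theory of \cite{JU}, which allows arbitrary square integrable
kernels.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
The identity permutation of length $n$ is $\iota_n$. Limits are taken as
$n\to\infty$ with everything else fixed. For $1\le j\le d$ and
$0\le t\le1$, let
\begin{equation}\label{psi}
 \psi_{j,d}(t):=\frac{t^{j-1}(1-t)^{d-j}}{(j-1)!\,(d-j)!}.
\end{equation}
This is the probability that a sequence with $j$th term $t$, and with $d-1$
further terms that are independent and uniform on $[0,1]$, is increasing. By
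the beta integral,
\begin{equation}\label{cij}
 c^{(d)}_{ij}:=\int_0^1\psi_{i,d}\,\psi_{j,d}\dd t
 =\frac1{(2d-1)!}\binom{i+j-2}{i-1}\binom{2d-i-j}{d-i}.
\end{equation}

\subsection{Symmetries and trivial cases}
Reversal, complementation and inversion preserve $n_\gs(\pi)$ when applied
to both $\gs$ and $\pi$, so one set $T$ from each orbit is enough. If
$T\subseteq\fS_3$ contains $\{123,321\}$ or has at least four elements, then
$|\fS_n(T)|\le2$ for $n\ge5$ \cite{SS}, and we leave these sets aside, as
does \cite{J}. The other 30 sets with $|T|\ge2$ form eight orbits,
represented in Sections \ref{SD}--\ref{S3}.

\subsection{Blocks}\label{SSblocks}
Let $\gs*\tau$ be the permutation obtained by writing $\gs$ and then $\tau$,
with the entries of $\tau$ increased by $|\gs|$. A non-empty permutation
that is not such a product of two non-empty permutations is a \emph{block}.
Every permutation factors uniquely into blocks. Entries of different blocks
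appear in increasing order. Hence an occurrence of a block in $\pi$ lies
within one block of $\pi$. Also, $\pi$ avoids 132 if and only if its first
block does and all later blocks have length 1.

\subsection{Normal moments}\label{SSmom}
A centred normal vector $(Z_1,\dots,Z_r)$, possibly degenerate, satisfies
Isserlis' formula \cite{Isserlis}
\begin{equation}\label{wick}
 \E(Z_1\dotsm Z_r)=\sum_M\prod_{\{k,l\}\in M}\E(Z_kZ_l),
\end{equation}
where $M$ runs over the perfect matchings of $[r]$; the sum is empty for odd
$r$. If all mixed moments of a sequence of random vectors converge to those
of a normal vector, then the sequence converges in distribution to that
vector \cite[Section 30]{Billingsley}. Absolute moments then converge too,
by uniform integrability.

\section{Sums over subwords}\label{Sword}

Let $\cA$ be a countable alphabet in which each letter $x$ has a \emph{size}
$\gl(x)\in\{1,2,\dots\}$. The size $\gl(w)$ of a word $w$ is the sum of the
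sizes of its letters. We assume that some letter has size 1, and that for
some $0<\rho<\rho_1$,
\begin{equation}\label{hyp}
 \sum_{x\in\cA}\rho^{\gl(x)}=1,
 \qquad
 \sum_{x\in\cA}\rho_1^{\gl(x)}<\infty.
\end{equation}
Let $X$ be a random letter with $\P(X=x)=\rho^{\gl(x)}$, and put
$\nu:=\E\gl(X)$.

All functions $h:\cA\to\mathbb R$ below are assumed to satisfy
$|h|\le C\gl^C$ for some $C$, a condition preserved by sums and products.
We write
\[
 \av h:=\nu^{-1}\E h(X),
\]
and call $h$ \emph{centred} if $\av h=0$. Note that $\av\gl=1$. The
\emph{subword sum} $U(h_1,\dots,h_d)$, of \emph{depth} $d\ge1$, is the
function on words given by
\[
 x_1\dotsm x_B\longmapsto
 \sum_{1\le i_1<\dots<i_d\le B}h_1(x_{i_1})\dotsm h_d(x_{i_d}).
\]
A subscript $n$, as in $U_n(h_1,\dots,h_d)$, denotes evaluation at a word
chosen uniformly among the words of size $n$. For example, $U_n(\gl)=n$.

\begin{lemma}\label{Lmean}
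We have
\begin{equation}\label{mean}
 \E U_n(h_1,\dots,h_d)=\av{h_1}\dotsm\av{h_d}\frac{n^d}{d!}+O(n^{d-1}).
\end{equation}
If at least $s$ of $h_1,\dots,h_d$ are centred, then the mean is
$O(n^{d-s})$.
\end{lemma}

\begin{proof}
Let $G_h(z):=\E\bigl(h(X)z^{\gl(X)}\bigr)=\sum_x h(x)(\rho z)^{\gl(x)}$, and
let $G_1$ be the case $h\equiv1$. Summing over all words, including the
empty one, we have $R(z):=\sum_w(\rho z)^{\gl(w)}=1/(1-G_1(z))$. A word with
$d$ marked letters consists of these letters and $d+1$ arbitrary words
around them. Hence
\begin{equation}\label{gf}
 \E U_n(h_1,\dots,h_d)
 =\frac{[z^n]\,R(z)^{d+1}G_{h_1}(z)\dotsm G_{h_d}(z)}{[z^n]\,R(z)}.
\end{equation}

Every $G_h$ is analytic for $|z|<\rho_1/\rho$. Since some letter has size 1,
we have $\Re(1-G_1(z))\ge\rho(1-\Re z)$ for $|z|\le1$. Moreover $G_1(1)=1$
and $G_1'(1)=\nu$. Thus, in some disc of radius greater than 1, the only
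singularity of $R$ is a simple pole at 1, with $R(z)\sim\nu^{-1}(1-z)^{-1}$.

If $F$ is analytic in such a disc except at 1, and $(1-z)^{k+1}F(z)\to c$ as
$z\to1$ for some integer $k\ge0$, then subtracting the principal part shows
that $[z^n]F=cn^k/k!+O(n^{k-1})$. For the denominator in \eqref{gf}, take
$k=0$ and $c=\nu^{-1}$. For the numerator, take $k=d$ and
$c=\nu^{-1}\prod_j\av{h_j}$. This gives \eqref{mean}. Finally,
$G_{h_j}(1)=0$ for each centred $h_j$, so we may instead take $k=d-s$ in the
numerator.
\end{proof}

Next consider $r$ subword sums $U^{(k)}=U(h_{k,1},\dots,h_{k,d_k})$,
$k\in[r]$. Arrange the functions in an array with one row for each sum, and
let $V$ be its set of cells $(k,j)$. A \emph{merging} is a surjection
$\varphi:V\to[d]$, for any $d$, that increases strictly along each row. Let
$h^\varphi_i$ be the product of the functions in the fibre
$\varphi^{-1}(i)$. Then
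\begin{equation}\label{prod}
 U^{(1)}\dotsm U^{(r)}=\sum_\varphi U(h^\varphi_1,\dots,h^\varphi_d).
\end{equation}
Indeed, on a word with $B$ letters the left-hand side is a sum over the maps
$V\to[B]$ that increase strictly along each row. Each of them is, in exactly
one way, a merging followed by an increasing injection $[d]\to[B]$.

Give a cell \emph{weight} $\frac12$ if its function is centred, and weight 1
otherwise. The weight of a set of cells, or of a subword sum, is the total
weight of its cells.

\begin{lemma}\label{Lmom}
Let $\omega$ be the total weight of $U^{(1)},\dots,U^{(r)}$.
\begin{enumerate}
\item[(i)] $\E\bigl(U^{(1)}_n\dotsm U^{(r)}_n\bigr)=O(n^\omega)$.
\item[(ii)] Suppose that each row $k$ has a centred function $g_k$ in
position $j_k$ and the function $\gl$ in all other positions. Then, with $M$
as in \eqref{wick},
\[
 n^{-\omega}\E\bigl(U^{(1)}_n\dotsm U^{(r)}_n\bigr)\to
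 \sum_M\prod_{\{k,l\}\in M}\av{g_kg_l}
 \int_0^1\psi_{j_k,d_k}\,\psi_{j_l,d_l}\dd t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a merging with $d$ fibres, of which $s$ have weight $\frac12$. Each
of these $s$ fibres is a single centred cell, so by Lemma~\ref{Lmean} the
corresponding term in \eqref{prod} has mean $O(n^{d-s})$. The other $d-s$
fibres have weight at least 1. Hence $d-s\le\omega$, with equality only if
every fibre has weight exactly 1.

(ii) By the last sentence, only the mergings in which all fibres have weight
1 contribute to the limit. In such a merging $d=\omega$, each cell
containing $\gl$ is a fibre by itself, and the centred cells are paired
according to a perfect matching $M$ of the rows. By \eqref{mean}, its
contribution to the limit is
$\frac1{\omega!}\prod_{\{k,l\}\in M}\av{g_kg_l}$.

The matching $M$ determines the $\omega$ fibres, and the mergings with this
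$M$ are the orderings of the fibres that respect all rows. Attach
independent uniform variables on $[0,1]$ to the fibres. The number of these
orderings, divided by $\omega!$, is then the probability that the variables
increase along every row. Different pairs in $M$ involve disjoint sets of
variables, so this probability is a product over the pairs. Two paired rows
$k,l$ share exactly one variable. Given that it equals $t$, both rows
increase with probability $\psi_{j_k,d_k}(t)\psi_{j_l,d_l}(t)$. Integrating
over $t$ completes the proof.
\end{proof}

\begin{theorem}\label{Tword}
Let $Y$ be $U(f_1,\dots,f_b)$ plus a linear combination of subword sums of
depth less than $b$. Suppose that $a_j:=\av{f_j}\ne0$ for all $j$, and
define
\begin{equation}\label{gH}
 a:=a_1\dotsm a_b,\qquad
 g_j:=\frac{f_j}{a_j}-\gl,\qquad
 H_t:=a\sum_{j=1}^b\psi_{j,b}(t)\,g_j.
\end{equation}
Then
\begin{equation}\label{clt}
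 \frac{Y_n-an^b/b!}{n^{b-1/2}}\dto N(0,\gamma^2),
\end{equation}
where
\begin{equation}\label{var}
 \gamma^2=\int_0^1\av{H_t^2}\dd t
 =a^2\sum_{i,j=1}^b c^{(b)}_{ij}\av{g_ig_j}.
\end{equation}
The variance vanishes if and only if all $g_j$ vanish identically.

Moreover, \eqref{clt} holds jointly for any finite family of such $Y$, with
possibly different $b$, and all mixed moments converge. The limit is jointly
normal, and the covariance for $Y$ and $Y'$ is $\int_0^1\av{H_tH'_t}\dd t$.
\end{theorem}

\begin{proof}
Each $g_j$ is centred. Substitute $f_j=a_j(\gl+g_j)$ in $U(f_1,\dots,f_b)$
and expand. The terms with two or more $g_j$ have weight at most $b-1$, as
do all sums of depth less than $b$. The term with no $g_j$ is
$aU(\gl,\dots,\gl)$. By \eqref{prod}, applied to $b$ copies of $U(\gl)$, the
difference $n^b-b!\,U_n(\gl,\dots,\gl)$ is a linear combination of sums of
depth less than $b$. Therefore
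\begin{equation}\label{dec}
 Y_n-a\frac{n^b}{b!}
 =a\sum_{j=1}^bU_n(\gl,\dots,\gl,g_j,\gl,\dots,\gl)+Q_n,
\end{equation}
where $g_j$ stands in position $j$ of a sum of weight $b-\frac12$, and $Q$
is a fixed linear combination of subword sums of weight at most $b-1$.

Divide \eqref{dec} by $n^{b-1/2}$. Multiply together $r$ such expressions,
for $Y^{(1)},\dots,Y^{(r)}$ with repetitions allowed, and expand. By
Lemma~\ref{Lmom}(i), every term with a factor from some $Q$ has mean
$O(n^{-1/2})$. By Lemma~\ref{Lmom}(ii), the total mean of the other terms
tends to
\[
 \sum_M\prod_{\{k,l\}\in M}\int_0^1\av{H^{(k)}_tH^{(l)}_t}\dd t.
\]
The integrals form a Gram matrix, so by \eqref{wick} this is the mixed
moment of a centred normal vector with the stated covariances. The method of
moments now gives the convergence.

Finally, every letter has positive probability, so $\gamma^2=0$ means that
$H_t(x)=0$ for all $t$ and $x$. The polynomials $\psi_{1,b},\dots,\psi_{b,b}$
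vanish to different orders at 0 and are thus linearly independent. Hence
this is equivalent to $g_1=\dots=g_b=0$.
\end{proof}

\begin{remark}\label{Rvar}
To compare with the formulas in \cite{J}, put $\mu:=\prod_j\E f_j(X)=a\nu^b$
and $F_j:=f_j\prod_{i\ne j}\E f_i(X)$. Since $\sum_j\psi_{j,b}=1/(b-1)!$,
\[
 \gamma^2=\nu^{1-2b}\int_0^1
 \Var\Bigl(\sum_j\psi_{j,b}(t)F_j(X)-\frac{\mu\,\gl(X)}{\nu\,(b-1)!}\Bigr)
 \dd t.
\]
Expanding, with \eqref{cij} and $\int_0^1\psi_{j,b}\dd t=1/b!$, gives the
three-term expression for the variance in \cite[Proposition 2.4]{J}.
\end{remark}

\section{Avoiding $\{132,312\}$}\label{SD}

Here $T=\{132,312\}$. These are the two patterns of length 3 that end with
their middle value. Thus $\pi\in\fS_n$ avoids $T$ exactly when each entry
after the first lies above all earlier entries or below all of them
\cite{SS}. Recording the two alternatives by $+1$ and $-1$, we obtain the
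\emph{code} of $\pi$. This is a bijection from $\fS_n(T)$ to
$\{\pm1\}^{n-1}$.

\begin{theorem}\label{TD}
Let $\gs\in\fS_m(T)$ have code $\eta_2,\dots,\eta_m$. Then
\[
 \frac{n_\gs(\piT)-2^{1-m}n^m/m!}{n^{m-1/2}}\dto N(0,\gamma^2),
 \qquad
 \gamma^2=4^{1-m}\sum_{i,j=2}^mc^{(m)}_{ij}\eta_i\eta_j,
\]
and $\gamma^2>0$ if $m\ge2$. The convergence holds jointly in $\gs$, to a
normal limit, and with all moments.
\end{theorem}

\begin{proof}
Take $\cA=\{\pm1\}$ and $\gl\equiv1$, so that $\rho=\frac12$ and $\nu=1$.
Map the word $x_1\dotsm x_n$ to the permutation with code $x_2,\dots,x_n$.
The map is two-to-one, so a uniform word yields $\piT$. The entries in
positions $i_1<\dots<i_m$ form the pattern with code
$x_{i_2},\dots,x_{i_m}$. Hence $n_\gs=U(f_1,\dots,f_m)$, where $f_1=1$ and
$f_j(x)=(1+\eta_jx)/2$ for $j\ge2$. Theorem~\ref{Tword} applies with
$a=2^{1-m}$, $g_1=0$ and $g_j(x)=\eta_jx$ for $j\ge2$.
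\end{proof}

\begin{example}
For inversions, $\gs=21$, the centring is $n^2/4$ and
$\gamma^2=\frac14\int_0^1t^2\dd t=\frac1{12}$.
\end{example}

\section{Avoiding $\{231,312\}$, $\{231,321\}$ or $\{231,312,321\}$}
\label{SB}

We call these three sets cases (i), (ii) and (iii), in this order.

\begin{prop}[\cite{SS}]\label{PB}
A permutation avoids $T$ if and only if each of its blocks has the form
\textup{(i)} $\ell\dotsm21$; \textup{(ii)} $\ell\,12\dotsm(\ell-1)$;
\textup{(iii)} $1$ or $21$.
\end{prop}

\begin{proof}
The forbidden patterns are blocks, so it suffices to find the blocks that
avoid them. If 231 is avoided, all entries before the maximum are smaller
than all entries after it, and hence a block must begin with its maximum.
Avoiding 312 then forces the remaining entries to decrease, and avoiding 321
forces them to increase. Conversely, the listed permutations are blocks and
avoid $T$.
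\end{proof}

Define the Delannoy numbers by
$\sum_{k,\ell\ge0}D(k,\ell)u^kv^\ell=(1-u-v-uv)^{-1}$; in particular
$D(k,0)=1$ and $D(k,1)=2k+1$. Define a constant $\theta$, and
$\kappa(k,\ell)$ for $k,\ell\ge2$, by the following table.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c}
 \text{case}&\theta&\kappa(k,\ell)\\ \hline
 \text{(i)}&1&D(k,\ell)-2k-2\ell+1\\
 \text{(ii)}&1/2&2D(k-1,\ell-1)-2k-2\ell+3\\
 \text{(iii)}&(5-\sqrt5)/10&(5+3\sqrt5)/10
\end{array}
\]
Let $\kappa(k,\ell):=0$ if $k=1$ or $\ell=1$.

\begin{theorem}\label{TB}
Let $\gs\in\fS_m(T)$ have $b$ blocks, of lengths $\ell_1,\dots,\ell_b$, and
let $b_1$ of these lengths equal $1$. Put $a:=\theta^{b-b_1}$. Then
\[
 \frac{n_\gs(\piT)-an^b/b!}{n^{b-1/2}}\dto N(0,\gamma^2),
 \qquad
 \gamma^2=a^2\sum_{i,j=1}^bc^{(b)}_{ij}\kappa(\ell_i,\ell_j),
\]
and $\gamma^2>0$ if and only if $\gs\ne\iota_m$. The convergence holds
jointly in $\gs$, to a normal limit, and with all moments.
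\end{theorem}

\begin{proof}
Let $\cA$ be the set of blocks in Proposition~\ref{PB}, with $\gl$ the
length, so that $\fS_n(T)$ is the set of words of size $n$. Condition
\eqref{hyp} holds with $\rho=\frac12$ in (i) and (ii), and with
$\rho=(\sqrt5-1)/2$ in (iii).

An occurrence of $\gs$ that meets $d$ blocks of $\pi$ forms patterns
$\gs^{(1)},\dots,\gs^{(d)}$ in them with $\gs=\gs^{(1)}*\dots*\gs^{(d)}$.
Conversely, occurrences of such factors in $d$ blocks, taken from left to
right, combine to an occurrence of $\gs$. Thus
\begin{equation}\label{split}
 n_\gs=\sum_{\gs=\gs^{(1)}*\dots*\gs^{(d)}}
 U\bigl(n_{\gs^{(1)}},\dots,n_{\gs^{(d)}}\bigr),
\end{equation}
summed over all factorizations into non-empty permutations. The
factorization $\gs=\beta_1*\dots*\beta_b$ into blocks has $d=b$, and all
others have $d<b$. Since $0\le n_\tau\le\gl^{|\tau|}$ and
$n_{\beta_j}(\beta_j)=1$, Theorem~\ref{Tword} applies with
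$f_j=n_{\beta_j}$. If $\ell_j=1$, then $f_j=\gl$, $a_j=1$ and $g_j=0$. If
$\ell_j\ge2$, then $g_j=-1$ at the letter 1. This proves the criterion for
$\gamma^2>0$.

It remains to check that $a_j=\theta$ and
$\av{g_ig_j}=\kappa(\ell_i,\ell_j)$ when $\ell_i,\ell_j\ge2$. Write
$L:=\gl(X)$. In (i) and (ii) we have $\nu=2$ and
$\E z^{L-1}=1/(2-z)$, $\E z^L=2/(2-z)-1$. Taking $z=(1+u)(1+v)$ gives, for
$(k,\ell)\ne(0,0)$,
\[
 \E\Bigl[\binom{L}{k}\binom{L}{\ell}\Bigr]=2D(k,\ell),
 \qquad
 \E\Bigl[\binom{L-1}{k}\binom{L-1}{\ell}\Bigr]=D(k,\ell).
\]
In (i), $f_j(X)=\binom L{\ell_j}$. Hence $a_j=1$,
$g_j(X)=\binom L{\ell_j}-\binom L1$, and
\[
 \av{g_ig_j}=D(\ell_i,\ell_j)-(2\ell_i+1)-(2\ell_j+1)+3.
\]
In (ii), $f_j(X)=\binom{L-1}{\ell_j-1}$. Hence $a_j=\frac12$ and
$g_j=2f_j-\gl$. Since $\E(Lf_j(X))=2\ell_j$ and $\E L^2=6$,
\[
 \av{g_ig_j}=\tfrac12\bigl(4D(\ell_i-1,\ell_j-1)-4\ell_i-4\ell_j+6\bigr).
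\]
In (iii), $f_j(X)=L-1$ and $\nu=1+\rho^2=\sqrt5\rho$. Hence
$a_j=\rho/\sqrt5$, and $g_j$ takes the values $-1$ and $1/\rho$ with
probabilities $\rho$ and $\rho^2$. So $\av{g_ig_j}=(\rho+1)/\nu$. In each
case these are the values in the table.
\end{proof}

\begin{example}\label{EB}
The number of inversions has centring $\theta n$ and
$\gamma^2=\theta^2\kappa(2,2)$, which is $6$, $\frac14$ and $5^{-3/2}$ in
the three cases. In case (i), the patterns 2143 and 3214 give
$\gamma^2=6$ and $\gamma^2=52/3$, in agreement with \cite{J}.
\end{example}

\begin{remark}\label{Rcorr}
For case (iii), the arXiv version of \cite[Theorem 8.2 and Example 8.3]{J}
has the centring $\mu n^b/b!$, with $\mu=a\nu^b$ as in Remark~\ref{Rvar}. A
factor $\nu^{-b}$ is missing there. It is present in the general proposition
from which that theorem is deduced, and the pattern $\gs=1$, for which
$n_\gs=n$, shows that it is needed.
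\end{remark}

\begin{remark}
For $\gs=\iota_m$ with $m\ge2$, joint convergence gives a non-degenerate
limit on a smaller scale; compare \cite{JF,Dubach}. The difference
$\binom nm-n_{\iota_m}$ is the sum of $n_\gs$ over all other
$\gs\in\fS_m(T)$. Those with at most $m-2$ blocks are negligible. There are
$m-1$ patterns with $m-1$ blocks, and their functions $H_t$ add up to
$(n_{21}-\theta\gl)/(m-2)!$. Hence, with all moments,
\[
 \frac{\binom nm-n_{\iota_m}(\piT)-\theta n^{m-1}/(m-2)!}{n^{m-3/2}}
 \dto N\Bigl(0,\frac{\theta^2\kappa(2,2)}{(m-2)!^2}\Bigr).
\]
\end{remark}

\begin{remark}
Apart from the values of the constants, the proof of Theorem~\ref{TB} works
whenever $T$ consists of blocks and the $T$-avoiding blocks satisfy
\eqref{hyp}. For instance, the blocks avoiding $\{321,3412\}$ have
generating function $(z-z^2)/(1-2z)$, see \cite{JF}, so \eqref{hyp} holds
with $\rho=(3-\sqrt5)/2<\frac12$. This reproves the asymptotic normality for
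forest permutations in \cite{JF}.
\end{remark}

\section{Avoiding $\{132,321\}$}\label{SE}

Here $T=\{132,321\}$. For $k,l,p\ge0$, consider the permutation
\[
 \tau_{k,l,p}:=(l+1,\dots,l+k,\ 1,\dots,l,\ k+l+1,\dots,k+l+p),
\]
made of three increasing runs. It is the identity if $kl=0$, and otherwise
it determines $(k,l,p)$. Choosing $i$, $j$ and $q$ entries from the three
runs produces the pattern $\tau_{i,j,q}$. Consequently,
\begin{equation}\label{runs}
\begin{aligned}
 n_{\tau_{i,j,q}}(\tau_{k,l,p})&=\binom ki\binom lj\binom pq
 \qquad(i,j\ge1),\\
 n_{\iota_m}(\tau_{k,l,p})&=\binom{k+p}m+\binom{l+p}m-\binom pm.
\end{aligned}
\end{equation}

\begin{prop}[\cite{SS}]\label{PE}
The set $\fS_n(T)$ consists of $\iota_n$ and the $\binom n2$ permutations
$\tau_{k,l,p}$ with $k,l\ge1$ and $k+l+p=n$.
\end{prop}

\begin{proof}
These avoid $T$, since neither 132 nor 321 has the form $\tau_{i,j,q}$.
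Conversely, let $\pi\ne\iota_n$ avoid $T$. By Subsection~\ref{SSblocks}, the
first block is the only one of length greater than 1. Within it, the maximum
is not last. The entries before the maximum exceed those after it, since 132
is avoided, and both groups increase, since 321 is avoided. So this block is
some $\tau_{k,l,0}$.
\end{proof}

\begin{theorem}\label{TE}
Let $(\xi_1,\xi_2,\xi_3)$ be uniform on the simplex
$\{\xi_i\ge0,\ \xi_1+\xi_2+\xi_3=1\}$, and let $\gs\in\fS_m(T)$. Then
$n^{-m}n_\gs(\piT)\dto W_\gs$, jointly in $\gs$ and with all moments, where
\begin{align*}
 W_{\tau_{i,j,q}}&=\frac{\xi_1^i\xi_2^j\xi_3^q}{i!\,j!\,q!}\quad(i,j\ge1),
 &\E W_{\tau_{i,j,q}}&=\frac2{(m+2)!},\\
 W_{\iota_m}&=\frac{(\xi_1+\xi_3)^m+(\xi_2+\xi_3)^m-\xi_3^m}{m!},
 &\E W_{\iota_m}&=\frac{4m+2}{(m+2)!}.
\end{align*}
\end{theorem}

\begin{proof}
Outside an event of probability $O(n^{-2})$, we have
$\piT=\tau_{K_1,K_2,K_3}$ with $(K_1,K_2,K_3)$ uniform on the triples in
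Proposition~\ref{PE}. Hence $(K_1,K_2,K_3)/n\dto(\xi_1,\xi_2,\xi_3)$. By
\eqref{runs}, $n^{-m}n_\gs$ equals the stated polynomial in
$(K_1,K_2,K_3)/n$ up to a uniform error $O(1/n)$. This gives joint
convergence, and the moments converge because $0\le n^{-m}n_\gs\le1$. The
means follow from $\E(\xi_1^i\xi_2^j\xi_3^q)=2\,i!\,j!\,q!/(i+j+q+2)!$ and
$\E(\xi_1+\xi_3)^m=2/(m+2)$.
\end{proof}

\begin{remark}
Summing the first line of \eqref{runs} over $k+l+p=n$ gives
$[z^n]\,z^m(1-z)^{-m-3}$, where $m=i+j+q$. This is the exact formula
$\E n_\gs(\piT)=\binom{n+2}{m+2}\big/\bigl(\binom n2+1\bigr)$ of
\cite[Theorem 7.5]{J}, for $\gs\in\fS_m(T)\setminus\{\iota_m\}$.
\end{remark}

\section{Avoiding $\{132,231,312\}$, $\{132,231,321\}$ or $\{132,213,321\}$}
\label{S3}

We call these three sets cases (a), (b) and (c), in this order.

\begin{prop}[\cite{SS}]\label{P3}
We have $\fS_n(T)=\{\alpha_{k,n}:1\le k\le n\}$, where
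\[
 \alpha_{k,n}:=
 \begin{cases}
  (k,\dots,1,\ k+1,\dots,n)&\text{in case \textup{(a)}},\\
  (k,\ 1,\dots,k-1,\ k+1,\dots,n)&\text{in case \textup{(b)}},\\
  (n-k+1,\dots,n,\ 1,\dots,n-k)&\text{in case \textup{(c)}}.
 \end{cases}
\]
\end{prop}

\begin{proof}
The blocks in Proposition~\ref{PB} avoid 132, so (a) and (b) follow from
that proposition and Subsection~\ref{SSblocks}. For (c), use
Proposition~\ref{PE}: by \eqref{runs}, when $k,l\ge1$ the permutation
$\tau_{k,l,p}$ avoids $213=\tau_{1,1,1}$ exactly if $p=0$.
\end{proof}

\begin{theorem}\label{T3}
Let $\xi$ be uniform on $[0,1]$, and let $\gs\in\fS_m(T)$. Then
$n^{-e}n_\gs(\piT)\dto W_\gs$, jointly in $\gs$ and with all moments, where
$e$ and $W_\gs$ are as follows.
\[
\renewcommand\arraystretch{2.2}
\begin{array}{c|c|c|c|c}
 \text{case}&\gs&e&W_\gs&\E W_\gs\\ \hline
 \textup{(a), (c)}&\alpha_{k,m}\ne\iota_m&m&
  \dfrac{\xi^k(1-\xi)^{m-k}}{k!\,(m-k)!}&\dfrac1{(m+1)!}\\
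 \textup{(b)}&\alpha_{k,m}\ne\iota_m&m-1&
  \dfrac{\xi^{k-1}(1-\xi)^{m-k}}{(k-1)!\,(m-k)!}&\dfrac1{m!}\\
 \textup{(a)}&\iota_m&m&
  \dfrac{(1+(m-1)\xi)(1-\xi)^{m-1}}{m!}&\dfrac2{(m+1)!}\\
 \textup{(b)}&\iota_m&m&\dfrac1{m!}&\dfrac1{m!}\\
 \textup{(c)}&\iota_m&m&\dfrac{\xi^m+(1-\xi)^m}{m!}&\dfrac2{(m+1)!}
\end{array}
\]
In the fourth row, $n^{-m}n_\gs(\piT)=1/m!+O(1/n)$ holds deterministically.
\end{theorem}

\begin{proof}
We have $\piT=\alpha_{K,n}$ with $K$ uniform on $[n]$, and $K/n\dto\xi$.
Choosing entries from the monotone pieces of $\alpha_{K,n}$, we find that
$n_\gs(\alpha_{K,n})$ equals, in the five rows respectively,
\begin{gather*}
 \binom Kk\binom{n-K}{m-k},\qquad
 \binom{K-1}{k-1}\binom{n-K}{m-k},\qquad
 K\binom{n-K}{m-1}+\binom{n-K}m,\\
 \binom{n-1}m+\binom{n-K}{m-1},\qquad
 \binom Km+\binom{n-K}m.
\end{gather*}
After division by $n^e$, each is the stated polynomial in $K/n$ up to a
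uniform error $O(1/n)$, and in particular is bounded. Joint convergence and
convergence of moments follow. The means are beta integrals.
\end{proof}

\begin{example}
For inversions, $n^{-2}n_{21}(\piT)$ tends in distribution to $\xi^2/2$ in
case (a) and to $\xi(1-\xi)$ in case (c). In case (b),
$n_{21}(\piT)=K-1$ is uniform on $\{0,\dots,n-1\}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Billingsley}
P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, New York,
1995.

\bibitem{Dubach}
V. Dubach, Classical patterns in Mallows permutations. arXiv:2410.17228.

\bibitem{FS}
P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge Univ.
Press, Cambridge, 2009.

\bibitem{FSV}
P. Flajolet, W. Szpankowski and B. Vall\'ee, Hidden word statistics.
\emph{J. ACM} \textbf{53} (2006), 147--183.

\bibitem{Gut}
A. Gut, \emph{Stopped Random Walks}, 2nd ed., Springer, New York, 2009.

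\bibitem{Hoffman}
M. E. Hoffman, Quasi-shuffle products. \emph{J. Algebraic Combin.}
\textbf{11} (2000), 49--68.

\bibitem{Isserlis}
L. Isserlis, On a formula for the product-moment coefficient of any order of
a normal frequency distribution in any number of variables.
\emph{Biometrika} \textbf{12} (1918), 134--139.

\bibitem{J132}
S. Janson, Patterns in random permutations avoiding the pattern 132.
arXiv:1401.5679.

\bibitem{J321}
S. Janson, Patterns in random permutations avoiding the pattern 321.
arXiv:1709.08427.

\bibitem{JU}
S. Janson, Renewal theory for asymmetric $U$-statistics. arXiv:1804.05509.

\bibitem{J}
S. Janson, Patterns in random permutations avoiding some sets of multiple
patterns. arXiv:1804.06071.

\bibitem{JF}
S. Janson, The number of occurrences of patterns in a random tree or forest
permutation. arXiv:2203.04182.

\bibitem{LS}
O. Lopusanschi and D. Simon, Area anomaly in the rough path Brownian scaling
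limit of hidden Markov walks. arXiv:1709.04288.

\bibitem{SS}
R. Simion and F. W. Schmidt, Restricted permutations.
\emph{European J. Combin.} \textbf{6} (1985), 383--406.

\end{thebibliography}

\end{document}
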